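\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand\C{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\cO{{\mathcal O}}
\newcommand\cF{{\mathcal F}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Minimal singularities are LNE: a short proof]{A short proof that minimal surface singularities are Lipschitz normally embedded}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14B05 (primary), 32S25, 32S05 (secondary)}

\begin{document}

\begin{abstract}
Neumann, Pedersen and Pichon proved that a rational surface singularity is Lipschitz normally embedded (LNE) exactly when it is minimal. We give a short proof of their theorem. In suitable coordinates, the smooth level curves of a generic linear form on a minimal singularity are parametrized by M\"obius transformations. On such a curve, a circular arc which keeps away from the poles joins any two points by a path of length comparable to their distance.
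\end{abstract}

\maketitle

\section{Introduction}

The class of minimal singularities is due to Koll\'ar \cite{K}. Among normal surface germs, it consists of the rational singularities whose minimal (or fundamental) cycle is reduced \cite[Remark 3.4.10]{K}. As in \cite{NPP2}, we take this as the definition of a \emph{minimal} surface singularity.

These singularities can be recognized by a metric property, which goes back to Birbrair and Mostowski \cite{BM} (see \cite{FP} for a survey). Given a complex analytic germ $(X,0)\subset(\C^n,0)$, the \emph{outer distance} between $p,q\in X$ is $\norm{p-q}$, and their \emph{inner distance} $d_i(p,q)$ is the infimum of the lengths of the paths from $p$ to $q$ in $X$.

\begin{definition}
The germ $(X,0)$ is \emph{Lipschitz normally embedded} (LNE) if for some constant $K$ one has $d_i(p,q)\le K\norm{p-q}$ whenever $p,q\in X$ are close enough to $0$.
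\end{definition}

An isomorphism between embedded germs and its inverse both extend holomorphically to the ambient spaces. So a change of embedding alters outer distances, lengths of paths and norms of tangent vectors by bounded factors near $0$. In particular, we are free to choose the embedding when checking LNE.

Our purpose is to give a simple proof of the following result.

\begin{theorem}[Neumann, Pedersen and Pichon \cite{NPP2}]\label{thm:main}
Let $(X,0)$ be a rational surface singularity. Then $(X,0)$ is LNE if and only if it is minimal.
\end{theorem}

The proof in \cite{NPP2}, which is the only earlier one we know, rests on a criterion for LNE in terms of test curves, established in the companion paper \cite{NPP1}. The criterion is checked using the descriptions of polar and discriminant curves by Spivakovsky \cite{S} and Bondil \cite{B1,B2}, a computation of inner rates, and an induction on blow-ups. None of this is needed here. We construct short paths directly, and apart from textbook facts we use only Artin's basic results on rational singularities and Grauert's base change theorem. Both are stated in Section \ref{sec:minimal}.

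We regard $X$ as a family of curves, the fibres of a generic linear form $h$. This point of view comes from de Jong and van Straten \cite{JS}, who treat a minimal singularity as a smoothing of the union of the coordinate axes of $\C^m$. From the versal deformation of that curve they obtain equations of the form $(w_j+a_{kj}(h))(w_k+a_{jk}(h))=f_{jk}(h)$. Lemma \ref{lem:axes} is their starting point, and Proposition \ref{prop:coordinates} is a geometric form of their equations. We prove both directly, the second by means of functions with one simple pole, which Polishchuk \cite{P} also uses for pointed curves of arithmetic genus zero. What we add is the observation that the fibres are then LNE with a constant depending only on $m$, and that this yields the theorem. Slicing has been used before in the subject: Denkowski and Tib\u ar \cite{DT} disprove LNE by taking complex sections, and Mendes and Sampaio \cite{MS} characterize it by a uniform bound on the sections by spheres.

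Section \ref{sec:mobius} contains the length estimate for curves. In Section \ref{sec:minimal} we show that it applies to the fibres of $h$. The ``if'' direction of Theorem \ref{thm:main} follows in Section \ref{sec:if}, and Section \ref{sec:only if} gives the converse.

\section{M\"obius curves}\label{sec:mobius}

\begin{definition}
Let $f_1,\dots,f_m$ be automorphisms of $\PP^1=\C\cup\{\infty\}$ and set $f=(f_1,\dots,f_m)$. We call $f(\PP^1)\cap\C^m$ a \emph{M\"obius curve} in $\C^m$.
\end{definition}

\begin{lemma}\label{lem:mobius}
Any two points $p,q$ of a M\"obius curve in $\C^m$ are joined on it by a path of length at most $m^{5/2}\norm{p-q}$.
\end{lemma}

\begin{proof}
Assume $p\ne q$. After a M\"obius change of parameter, $p=f(0)$ and $q=f(\infty)$. The pole $t_j$ of $f_j$ then lies in $\C\setminus\{0\}$, and
$$f_j(t)=p_j+(q_j-p_j)\,\frac{t}{t-t_j}.$$
The rays from $0$ through $t_1,\dots,t_m$ cut $\C$ into sectors, one of which has angle at least $2\pi/m$. Rotate the parameter so that the positive real axis bisects this sector. Then $t_j=r_je^{i\theta_j}$ with $r_j>0$ and $\pi/m\le|\theta_j|\le\pi$. Since $\sin(\pi/2m)\ge 1/m$, for real $t\ge0$ we have
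$$|t-t_j|^2=(t+r_j)^2\sin^2\frac{\theta_j}2+(t-r_j)^2\cos^2\frac{\theta_j}2\ \ge\ \frac{(t+r_j)^2}{m^2}.$$
Hence
$$\int_0^\infty|f_j'(t)|\,dt\le m^2|q_j-p_j|\int_0^\infty\frac{r_j\,dt}{(t+r_j)^2}=m^2|q_j-p_j|.$$
So the path $f|_{[0,\infty]}$ has length at most $m^2\sum_j|q_j-p_j|\le m^{5/2}\norm{p-q}$.
\end{proof}

\section{Minimal singularities}\label{sec:minimal}

From now on $(X,0)\subset(\C^n,0)$ is a normal surface germ. We assume that it is singular, as there is nothing to prove for a smooth germ. Let $\pi\colon\widetilde X\to X$ be its minimal resolution and $E=\sum_vE_v$ the reduced exceptional divisor. It is connected and its intersection form is negative definite. The \emph{minimal cycle} $Z$ is the smallest divisor supported on $E$ with $Z\ge E$ and $Z\cdot E_v\le0$ for all $v$. The germ is \emph{rational} if $R^1\pi_*\cO_{\widetilde X}=0$, and it is minimal if in addition $Z=E$.

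\begin{theorem}[{Artin \cite{A}; see also \cite[Chapter 7]{N}}]\label{thm:artin}
If $(X,0)$ is rational, then $E$ has simple normal crossings, the arithmetic genus $p_a(Z)$ is $0$, and the pull-backs of the linear forms on $\C^n$ generate the sheaf $\cO_{\widetilde X}(-Z)$.
\end{theorem}

\subsection{Generic linear forms}

Let $L_m\subset\C^m$ be the union of the coordinate axes, with its reduced structure. Its local ring at $0$ is
\begin{equation}\label{eq:axes}
\{(g_1,\dots,g_m)\in\C\{t\}^m : g_1(0)=\dots=g_m(0)\}.
\end{equation}

\begin{lemma}\label{lem:axes}
If $(X,0)$ is minimal and $h$ is a generic linear form, then $\cO_{X,0}/(h)\cong\cO_{L_m,0}$ for some $m\ge 1$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:artin} and Bertini's theorem on each $E_v$, the divisor of $h\circ\pi$ is $F=Z+H_1+\dots+H_m$, where the $H_j$ are smooth curve germs meeting $E$ transversely at distinct smooth points of $E$. As $Z=E$, the curve $F$ is reduced with normal crossings. Apply $\pi_*$ to
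$$0\to\cO_{\widetilde X}\xrightarrow{\ h\ }\cO_{\widetilde X}\to\cO_F\to0 .$$
Normality and rationality give $\cO_{X,0}/(h)\cong(\pi_*\cO_F)_0$. A holomorphic function on $F$ consists of a constant on $E$ and of a function on each $H_j$ taking that value at $H_j\cap E$. So $(\pi_*\cO_F)_0$ is the ring \eqref{eq:axes}.
\end{proof}

The next lemma does not use minimality. It expresses the classical fact that a generic hyperplane is transverse to all limits of tangent planes (cf.\ \cite{LT}).

\begin{lemma}\label{lem:field}
If $h$ is a generic linear form, there is a bounded smooth tangent vector field $\xi$ on a punctured neighbourhood of $0$ in $X$ such that $dh(\xi)=1$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of limits of the planes $T_pX$ as $p\to0$. It is the fibre over $0$ of the closure of the graph of $p\mapsto T_pX$, which is an irreducible analytic surface. So $\Lambda$ is a compact algebraic subset of the Grassmannian, of dimension at most $1$. The linear forms vanishing on a given plane have codimension $2$, so a generic $h$ vanishes identically on no plane of $\Lambda$. By compactness, the norm of $h|_{T_pX}$ is at least some $c>0$ for all $p\neq 0$ near $0$. Let $\xi(p)$ be the shortest vector of $T_pX$ on which $h$ equals $1$. It depends smoothly on $p$, and $\norm{\xi(p)}\le1/c$.
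\end{proof}

\subsection{M\"obius coordinates}

We will use the following case of Grauert's semicontinuity and base change theorems. Here and below, $D\subset\C$ is an open disc centred at $0$, and a subscript $a\in D$ denotes the fibre over $a$, or restriction to that fibre.

\begin{theorem}[{Grauert; see \cite[Chapter III]{BS}}]\label{thm:grauert}
Let $W\to D$ be a proper flat morphism of complex spaces and let $\cF$ be a line bundle on $W$.
\begin{enumerate}
\item For all $a$ near $0$, $\dim H^0(W_a,\cF_a)\le\dim H^0(W_0,\cF_0)$.
\item If $H^1(W_0,\cF_0)=0$, then after shrinking $D$ every section of $\cF_0$ extends to a section of $\cF$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:coordinates}
Let $(X,0)$ be minimal and let $h$ be a generic linear form. There are a closed analytic subset $Y\subset D\times\C^m$ and an isomorphism of germs $(h,w_1,\dots,w_m)\colon(X,0)\to(Y,0)$ such that $Y_0=L_m$ and $Y_a$ is a M\"obius curve for every $a\in D\setminus\{0\}$.
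\end{proposition}

\begin{example}
For the singularity $A_k$ one can take $Y=\{w_1w_2=h^{k+1}\}$. The fibre over $a\ne0$ is parametrized by $t\mapsto(t,a^{k+1}/t)$.
\end{example}

\begin{proof}[Proof of Proposition \ref{prop:coordinates}]
We compactify the fibres of $h$ by adding a disc at each end, and then extend the coordinates of $L_m$ from the central fibre to the others.

\smallskip\noindent\textbf{Step 1: compactifying the fibres.}
By Lemma \ref{lem:axes}, we can lift the coordinates of $L_m$ to functions $z_1,\dots,z_m\in\cO_{X,0}$. Together with $h$ they generate the maximal ideal, so they embed $(X,0)$ in $\C\times\C^m$. Put $\rho=\max_j|z_j|$. After rescaling the $z_j$, we may assume that $X$ is closed in $D\times\{\rho<3\}$, that its fibre over $0$ is the reduced curve $L_m\cap\{\rho<3\}$, and, by Lemma \ref{lem:field}, that $h$ is a submersion on the manifold $X\setminus\{0\}$.

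Along the compact annulus $\{1\le|z_j|\le2\}$ in the $j$-th axis, the map $(h,z_j)\colon X\to\C^2$ is injective and a local isomorphism. It is therefore an open embedding on a neighbourhood $N_j$ of this annulus in $X$, on which we may assume $|z_k|<1$ for $k\ne j$. Shrink $D$ so that the $N_j$ cover $X\cap\{1\le\rho\le2\}$ and the image of each $N_j$ contains $D\times\{1\le|z_j|\le2\}$. Then $X\cap\{1<\rho<2\}$ is a disjoint union of $m$ collars, and $(h,z_j)$ identifies the $j$-th one with $D\times\{1<|z_j|<2\}$.

For each $j$, glue $D\times\{1<|z_j|\le\infty\}$ to $X\cap\{\rho<2\}$ along the $j$-th collar, and let $S_j$ be the curve $D\times\{\infty\}$ in this piece. Call the result $W$. It is Hausdorff, since the continuous function $\rho\colon W\to[0,\infty]$ separates any two points not both in $\{\rho<2\}$ or both in $\{\rho>1\}$. Thus $W$ is a normal surface. The function $h\colon W\to D$ is flat because it is nowhere locally constant, and proper because it is so on $\{\rho\le3/2\}$ and on $\{\rho\ge3/2\}$.

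The fibre $W_0$ is $L_m$ with each axis completed to a projective line. In particular $H^0(W_0,\cO_{W_0})=\C$. By Theorem \ref{thm:grauert}(1), after shrinking $D$, the compact Riemann surfaces $W_a$, $a\ne0$, are connected.

\smallskip\noindent\textbf{Step 2: extending the coordinates.}
Fix $j$ and let $\cF=\cO_W(S_j)$. By \eqref{eq:axes}, restriction to the $m$ lines of $W_0$ gives an exact sequence
$$0\to\cF_0\to\cO_{\PP^1}(1)\oplus\cO_{\PP^1}^{\oplus(m-1)}\to\C^{m-1}\to0,$$
in which the last sheaf is supported at the origin and records the differences between the $m$ values there. The constant functions on the lines already map onto $\C^{m-1}$, and the middle term has no $H^1$. So $H^1(W_0,\cF_0)=0$.

By Theorem \ref{thm:grauert}(2), the section $z_j$ of $\cF_0$ extends to a section $w_j$ of $\cF$. As a section, it does not vanish at $S_j\cap W_0$, so after shrinking $D$ it vanishes nowhere on $S_j$. Thus $w_j$ is a holomorphic map $W\to\PP^1$ which has exactly one pole on each fibre, and this pole is simple. For $a\ne0$, the map $w_j\colon W_a\to\PP^1$ therefore has degree one, and is an isomorphism.

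Now consider $\Phi=(h,w_1,\dots,w_m)\colon W\to D\times(\PP^1)^m$. It is proper, and it is injective on every fibre, including $W_0$ where $w_j=z_j$. So it is a homeomorphism onto a closed analytic subset. It is an embedding at $0$, because $w_j\equiv z_j$ modulo $h$ and so its components generate the maximal ideal. The set $Y=\Phi(W)\cap(D\times\C^m)$ has the required properties.
\end{proof}

\section{Minimal implies LNE}\label{sec:if}

\begin{proof}[Proof of the ``if'' direction of Theorem \ref{thm:main}]
Let $(X,0)$ be minimal and let $h$ be a generic linear form. Replace $X$ by the set $Y$ of Proposition \ref{prop:coordinates}, so that $h$ is the first coordinate. If $p'$ and $q'$ lie in the same fibre $X_a$, then
\begin{equation}\label{eq:fibre}
d_i(p',q')\le m^{5/2}\norm{p'-q'}.
\end{equation}
For $a\ne0$ this is Lemma \ref{lem:mobius}. For $a=0$, use the segment $[p',q']$ if the points are on the same axis. Otherwise $m\geq 2$, and the path through the origin has length at most $\sqrt2\,\norm{p'-q'}$.

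It remains to move two arbitrary points into a common fibre. The vector field $\xi$ of Lemma \ref{lem:field} is still bounded in the new embedding. Choose $M$ and a closed ball $B\subset D\times\C^m$, with centre $0$ and radius $r$, such that $\xi$ is defined and $\norm\xi\le M$ on $(X\cap B)\setminus\{0\}$. Let $p,q\in X$ have norms less than $r/(1+2M)$, and let $a$ be the point of the segment $[h(p),h(q)]\subset D$ closest to $0$.

We claim that $p$ is joined in $X$ to a point $p'\in X_a$ by a path of length at most $M|a-h(p)|$. We may assume $h(p)\ne a$. Then $h(p)\neq 0$, and we let $\gamma$ be the integral curve of $(a-h(p))\,\xi$ starting at $p$. For as long as it is defined and $0\le t<1$, we have
$$h(\gamma(t))=(1-t)h(p)+ta\ne0,\qquad \norm{\gamma(t)}\le\norm p+M\norm{p-q}<r .$$
So $\gamma$ cannot approach the singular point or the boundary of $B$ before time $1$, and it is defined on $[0,1)$. Its speed is at most $M|a-h(p)|$, so it has a limit $p'\in X_a$ as $t\to1$. This proves the claim.

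In the same way, $q$ is joined to a point $q'\in X_a$. The two paths have total length at most $M|h(p)-h(q)|\le M\norm{p-q}$. Hence $\norm{p'-q'}\le(1+M)\norm{p-q}$, and \eqref{eq:fibre} gives
\[
d_i(p,q)\le\big(M+m^{5/2}(1+M)\big)\norm{p-q}.\qedhere
\]
\end{proof}

\section{Rational and LNE implies minimal}\label{sec:only if}

As in \cite{NPP2}, we first treat the curves $E_v$ with $Z\cdot E_v<0$. The following lemma is a case of the theorem of Fernandes and Sampaio \cite{FS} on tangent cones of LNE germs (see also \cite[Theorem 1.1]{BFP}). We prove it by the usual comparison of two sheets. The adjunction formula will then take the place of Laufer's algorithm, which is used in \cite{NPP2}.

\begin{lemma}\label{lem:L}
Let $(X,0)$ be rational and LNE. If $Z\cdot E_v<0$, then the coefficient $k$ of $E_v$ in $Z$ equals $1$.
\end{lemma}

\begin{proof}
The linear forms generate $\cO_{\widetilde X}(-Z)$, which has positive degree on $E_v$. So there are linear forms $x,y$, viewed as functions on $\widetilde X$, such that $x$ vanishes to order exactly $k$ along $E_v$ and $y/x$ is non-constant on $E_v$. Fix a general point of $E_v$, and subtract a multiple of $x$ from $y$ so that $y/x$ vanishes there. Then $s=x^{1/k}$ and $u=y/x$ are local coordinates on $\widetilde X$ centred at this point. On a small closed bidisc $U$ in these coordinates, $\pi(s,u)=s^kg(s,u)$ with $g$ a holomorphic map to $\C^n$.

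Let $\zeta$ be a primitive $k$-th root of unity. For small real $r>0$, the points $\pi(r,0)$ and $\pi(\zeta r,0)$ are at outer distance $O(r^{k+1})$. By LNE, a path $\gamma$ of length $O(r^{k+1})$ joins them in $X$. Along $\gamma$ we have
$$x=r^k(1+O(r)),\qquad y/x=O(r).$$
So for small $r$ the path avoids $0$ and lifts to a path in $\widetilde X$ from $(r,0)$ to $(\zeta r,0)$. While the lift is in $U$ it satisfies $s,u=O(r)$, so it never reaches the boundary of $U$. Thus $s$ is a continuous $k$-th root of $x$ along all of $\gamma$. But $x$ describes a loop in the half-plane $\operatorname{Re}x>0$, so $s$ has the same value at both ends. Hence $\zeta=1$, that is, $k=1$.
\end{proof}

\begin{proof}[Proof of the ``only if'' direction of Theorem \ref{thm:main}]
Let $(X,0)$ be rational and LNE, and set $R=Z-E\ge0$. By Lemma \ref{lem:L}, every component $E_v$ of $R$ has $Z\cdot E_v=0$, so $Z\cdot R=0$. Since the resolution is minimal, its canonical divisor satisfies $K_{\widetilde X}\cdot E_v\ge0$ for all $v$. We have $p_a(E)\ge0$ because $E$ is reduced and connected, and $p_a(Z)=0$ by Theorem \ref{thm:artin}. The adjunction formula $2p_a(C)-2=C^2+K_{\widetilde X}\cdot C$ now gives
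$$0\le2p_a(E)-2p_a(Z)=R^2-2Z\cdot R-K_{\widetilde X}\cdot R\le R^2 .$$
By negative definiteness, $R=0$. So $Z=E$ and $(X,0)$ is minimal.
\end{proof}

\end{document}
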